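\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Integrability Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\parskip1mm

\title[Almost K\"ahler Ricci Expanders]{Integrability Theorems for Asymptotically Conical Almost K\"ahler Ricci Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldberg's integrability question is studied for expanding gradient Ricci solitons. We prove that an asymptotically conical almost K\"ahler expander is K\"ahler in dimension four, and in any dimension if the symplectic class has square zero. Here the almost complex structure is required to converge at rate $o(r^{-1})$, which is shown to be automatic unless the link has one specific eigenvalue. With no assumption on the rate, the soliton is K\"ahler whenever its Ricci curvature is non-negative or its limiting almost K\"ahler cone is K\"ahler. The proofs reduce integrability to a compact submanifold, the set of local minima of the potential.
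\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper concerns the integrability of almost K\"ahler structures whose metric is an expanding Ricci soliton.

Goldberg \cite{Goldberg} conjectured that compact almost K\"ahler Einstein manifolds are K\"ahler. Sekigawa \cite{Sekigawa} proved this for non-negative Einstein constant, and Xie \cite{Xie} has recently obtained the same conclusion for all complete shrinking gradient Ricci solitons. Both proofs end with an integral formula whose terms have a common sign, and this breaks down for a negative constant. Indeed, there are complete non-compact Einstein almost K\"ahler manifolds of negative scalar curvature that are not K\"ahler \cite{ADM}, so Xie's theorem does not extend to all expanders. We consider the expanders that describe the Ricci flow out of a cone and ask \emph{whether an almost K\"ahler structure on an asymptotically conical expander must be K\"ahler}. This is Problem~\ref{problem}, stated in \S\ref{sec:prelim} after the necessary background.

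In \S\ref{sec:comparison} we compare the Lie derivatives of $J$ along the soliton vector field $V$ and along $JV$. The starting point is a pointwise form of two identities of Xie. The outcome is Corollary~\ref{cor:main}, which bounds $\Lie_VJ$ on a large ball by $\Lie_{JV}J$ near its boundary.

On a conical end this estimate gains one power of the radius, and in \S\ref{sec:infinity} we iterate it. We first find that $J$ always converges to an almost K\"ahler structure $J_0$ on the cone (Proposition~\ref{prop:limit}). If the rate is $o(r^{-1})$, then $V$ and $JV$ preserve $J$ on the whole manifold (Theorem~\ref{thm:equiv}). The metric itself converges at rate $O(r^{-2})$, so this is a mild condition. It holds automatically if the cone has non-negative Ricci curvature, or if $2n-3$ is not an eigenvalue on co-closed $1$-forms of the link, $2n$ being the dimension (Propositions~\ref{prop:ricci} and~\ref{prop:spectral}).

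In \S\ref{sec:reduction} the two symmetries are used to show that $J$ is integrable as soon as it is integrable on the set of local minima of the potential (Theorem~\ref{thm:reduction}). This takes the place of Sekigawa's formula.

The integrability theorems follow in \S\ref{sec:theorems}. Under any of the three conditions just named, the problem has an affirmative answer in dimension four, and in all dimensions when $[\omega]^2=0$ (Theorem~\ref{thm:main}). It also has one for all expanders of non-negative Ricci curvature (Corollary~\ref{cor:nonneg}) and whenever $J_0$ is integrable (Theorem~\ref{thm:cone}). Two cases are left open. One is slow convergence over a link with the exceptional eigenvalue. The other is a minimum set of dimension at least four, and this contains the Goldberg conjecture itself for rational symplectic classes (Remark~\ref{rem:calabi}).

\section{Preliminaries}\label{sec:prelim}

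Let $(M,J,g)$ be a connected almost K\"ahler manifold of real dimension $2n\geq4$, so that $\omega=g(J\cdot,\cdot)$ is closed, and hence also co-closed. We write $D$ for the Levi-Civita connection and $s$ for the scalar curvature. An endomorphism $A$ is identified with the bilinear form $g(A\cdot,\cdot)$ and has norm $|A|^2=\tr(A^*A)$. Integrals are taken with respect to the Riemannian volume.

\subsection{Almost K\"ahler Identities}
We use the following standard facts (see \cite[\S3]{AD}). The endomorphism $D_XJ$ is skew-symmetric and anti-commutes with $J$. Moreover
\begin{equation}\label{eq:AK}
D_{JX}J=-JD_XJ,\qquad \sum_{\mathrm{cyclic}}g\big((D_{X_1}J)X_2,X_3\big)=0.
\end{equation}
The Nijenhuis tensor $N$ is anti-linear in both arguments and satisfies $g(N(X_2,X_3),JX_1)=2g((D_{X_1}J)X_2,X_3)$. Thus
\begin{equation}\label{eq:cyclicN}
\sum_{\mathrm{cyclic}}g\big(N(X_2,X_3),JX_1\big)=0.
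\end{equation}
If a $2$-form $\beta=\beta'+\beta''$ is split into its $J$-invariant and $J$-anti-invariant parts, Weil's identity reads
\begin{equation}\label{eq:Weil}
*\Big(\beta\wedge\frac{\omega^{n-2}}{(n-2)!}\Big)=(\Lambda\beta)\,\omega-\beta'+\beta'',\qquad \Lambda\beta=-\tfrac12\tr(J\beta).
\end{equation}
The right hand side is therefore co-closed whenever $\beta$ is closed.

\subsection{Gradient Ricci Solitons}
Our sign convention for a soliton with potential $f$ is
\begin{equation}\label{eq:soliton}
Ddf=\Ric+\kappa g .
\end{equation}
It is \emph{expanding} for $\kappa=\frac12$ and \emph{steady} for $\kappa=0$. Set
\[
V=\grad f,\qquad W=JV,\qquad H=DV=h+a,
\]
where $h$ commutes and $a$ anti-commutes with $J$. Then $a$ is the $J$-anti-invariant part of the Ricci tensor, so
\begin{equation}\label{eq:aVV}
2g(aV,V)=\Ric(V,V)-\Ric(W,W).
\end{equation}
With $\Delta f=\tr H=s+2n\kappa$, the contracted Bianchi identity gives
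\begin{equation}\label{eq:Bianchi}
d\Delta f=ds=-2\Ric(V,\cdot).
\end{equation}
Hence $|V|^2+s-2\kappa f$ is constant. On an expander we normalize $f=|V|^2+s$.

\subsection{Conical Ends}

\begin{defn}
A complete non-compact expanding soliton $(M,g,f)$ is \emph{asymptotically conical} if the complement of a compact set is identified with $(r_0,\infty)\times\Sigma$, for a closed Riemannian manifold $(\Sigma,g_\Sigma)$, in such a way that
\[
V=\tfrac12r\partial_r,\qquad |D_0^k(g-g_0)|_{g_0}\leq C_k\,r^{-2-k}\quad(k\geq0).
\]
Here $g_0=dr^2+r^2g_\Sigma$ is the cone metric and $D_0$ its Levi-Civita connection.
\end{defn}

Such coordinates exist whenever the curvature decays quadratically with all derivatives, see \cite[\S3]{CDS}. Note that the definition places no condition on $J$. It implies that $f-r^2/4$ is bounded on the end, so $f$ is proper and bounded below.

\begin{problem}\label{problem}
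Let $J$ be an almost K\"ahler structure compatible with the metric of an asymptotically conical expander. Is $J$ integrable?
\end{problem}

It is convenient to put $t=\log r$ and to work with the cylindrical metric $\bar g=dt^2+g_\Sigma$. For a tensor $T$ on the end, the notation $T=O(e^{-\alpha t})$ will mean that $T$ \emph{and each of its covariant derivatives} is bounded by a multiple of $e^{-\alpha t}$, all with respect to $\bar g$. Thus
\begin{equation}\label{eq:cyl}
V=\tfrac12\partial_t,\qquad e^{-2t}g=\bar g+O(e^{-2t}).
\end{equation}
The norms of an endomorphism for $g$ and for $\bar g$ are uniformly equivalent. We write $\|T\|_\tau$ for the $L^2(\bar g)$-norm on $[\tau,\tau+1]\times\Sigma$.

\begin{lem}\label{lem:interp}
If $T=O(1)$ and $\|T\|_\tau\leq Ce^{-\alpha\tau}$ with $\alpha>0$, then $T=O(e^{-\alpha't})$ for every $\alpha'<\alpha$.
\end{lem}

\begin{proof}
On $[\tau,\tau+1]\times\Sigma$ we have $\|T\|_{H^k}\leq C_{k,l}\|T\|_{L^2}^{1-k/l}\|T\|_{H^l}^{k/l}$. Choose $l$ large compared with $k$ and use the Sobolev embedding.
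\end{proof}

\section{Comparison of Lie Derivatives}\label{sec:comparison}

In this section $(M,J,g,f)$ is any almost K\"ahler solution of \eqref{eq:soliton}. Put
\[
\mu=\Lie_VJ,\qquad \nu=\Lie_WJ,\qquad B=D_VJ,\qquad U=BW,
\]
and let $S$ be the symmetric part of $DW$.

\begin{lem}\label{lem:algebra}
We have $U=(D_WJ)V$, $g(U,V)=0$, and
\begin{equation}\label{eq:algebra}
|\mu|^2=|B|^2+4|a|^2,\qquad \nu=-2SJ,\qquad DW=S+Jh+\tfrac12B .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:AK}, $U=-JBV=(D_WJ)V$. This is orthogonal to $V$ since $JB$ is skew-symmetric. Next $\mu=B+JH-HJ=B+2Ja$, where $B$ is skew-symmetric and $Ja$ is symmetric. The field $W$ is Hamiltonian, $\iota_W\omega=-df$, so $0=\Lie_W\omega=2SJ+\nu$. Finally $DW=JH+K$ with $KX=(D_XJ)V$. The skew-symmetric part of $JH$ is $Jh$, and the cyclic identity in \eqref{eq:AK} gives $K-K^*=B$.
\end{proof}

\begin{prop}\label{prop:div}
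On an almost K\"ahler gradient Ricci soliton,
\begin{align}
\dv(2aV-U)&=\tfrac12|\mu|^2,\label{eq:div1}\\
2\dv U&=\tfrac14|\nu|^2-|a|^2-\tfrac34|B|^2-2g(aV,V).\label{eq:div2}
\end{align}
\end{prop}

\begin{proof}
Every vector field satisfies
\begin{equation}\label{eq:Yano}
\dv(D_XX)=\tr\big((DX)^2\big)+X(\dv X)+\Ric(X,X).
\end{equation}
Taking $X=V$ and using \eqref{eq:Bianchi} we get
\begin{equation}\label{eq:Bochner}
\dv(HV)=|H|^2-\Ric(V,V),\qquad \dv\big(2HV-(\Delta f)V\big)=2|H|^2-(\Delta f)^2.
\end{equation}

By \eqref{eq:algebra} the exact form $\beta=dW^\flat$ is $2Jh+B$. According to \eqref{eq:Weil},
\[
\Gamma=(\Delta f)J-2Jh+B
\]
is co-closed. Endomorphisms commuting with $J$ are orthogonal to those anti-commuting with it, so
\[
\dv(\Gamma W)=\tr(\Gamma\circ DW)=\tfrac12\tr(\Gamma\beta)=-(\Delta f)^2+2|h|^2-\tfrac12|B|^2 .
\]
Here $\Gamma W=-(\Delta f)V+2hV+U$. Subtracting this identity from the second one in \eqref{eq:Bochner} gives
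\begin{equation}\label{eq:minus}
\dv(2aV-U)=2|a|^2+\tfrac12|B|^2,
\end{equation}
which is \eqref{eq:div1}.

Now take $X=W$ in \eqref{eq:Yano}. We have $\dv W=0$ and $D_WW=JHJV+U=(a-h)V+U$. By \eqref{eq:algebra},
\[
\dv\big((a-h)V+U\big)=|S|^2-|h|^2-\tfrac14|B|^2+\Ric(W,W).
\]
Add the first identity in \eqref{eq:Bochner} and insert \eqref{eq:aVV} to obtain
\[
\dv(2aV+U)=\tfrac14|\nu|^2+|a|^2-\tfrac14|B|^2-2g(aV,V).
\]
Subtracting \eqref{eq:minus} gives \eqref{eq:div2}.
\end{proof}

\begin{rem}
The idea of applying the identities of Weil and of Bochner--Yano to $W=J\grad f$ is due to Xie, and Proposition~\ref{prop:div} is a pointwise version of the two integral identities in \cite[\S3]{Xie}. On a shrinker Xie combines them, with a suitable exponential weight, into a sum of squares. On an expander that weight grows like $e^{r^2/8}$ and is not available. We use compactly supported weights instead.
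\end{rem}

\begin{cor}\label{cor:main}
Suppose $f$ is proper and bounded below. Let $\chi\colon\R\to\R$ be smooth, non-increasing, and zero near $+\infty$. Then
\begin{equation}\label{eq:integral}
\int_M\chi(f)|\mu|^2=4\int_M|\chi'(f)|\,g(aV,V)=\int_M|\chi'(f)|\Big(\tfrac12|\nu|^2-2|a|^2-\tfrac32|B|^2\Big).
\end{equation}
In particular
\begin{equation}\label{eq:twosided}
\int_M\chi(f)|\mu|^2\leq\frac12\int_M|\chi'(f)||\nu|^2\leq\int_M\Big(\chi(f)+\tfrac32|\chi'(f)|\Big)|\mu|^2 ,
\end{equation}
and the conditions $a\equiv0$, $\mu\equiv0$, $\nu\equiv0$ are equivalent.
\end{cor}

\begin{proof}
Integrate \eqref{eq:div1} against $\chi(f)$ and \eqref{eq:div2} against $\chi'(f)$. The field $U$ contributes nothing, since $df(U)=0$. This proves \eqref{eq:integral}, and \eqref{eq:twosided} follows from $0\leq2|a|^2+\frac32|B|^2\leq\frac32|\mu|^2$. We may choose $\chi$ strictly decreasing on any given compact interval. Then \eqref{eq:twosided} shows that $\mu\equiv0$ and $\nu\equiv0$ are equivalent, and \eqref{eq:integral} shows that $a\equiv0$ implies $\mu\equiv0$. The converse is clear from \eqref{eq:algebra}.
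\end{proof}

\section{The Structure at Infinity}\label{sec:infinity}

Throughout this section $(M,g,f)$ is an asymptotically conical expander and $J$ is a compatible almost K\"ahler structure.

\subsection{The Limit of $J$}

\begin{lem}\label{lem:gain}
We have $J=O(1)$, and hence $\mu=O(1)$ and $\nu=O(1)$. For large $\tau$,
\begin{equation}\label{eq:gain}
\|\mu\|_\tau\leq Ce^{-\tau}\|\nu\|_{\tau+1}.
\end{equation}
\end{lem}

\begin{proof}
On $[\tau-1,\tau+2]\times\Sigma$ the form $e^{-2\tau}\omega$ is harmonic and of constant length for the metric $e^{-2\tau}g$. After translation these metrics converge smoothly as $\tau\to\infty$, by \eqref{eq:cyl}. Interior elliptic estimates give $e^{-2t}\omega=O(1)$, that is $J=O(1)$. The same then holds for
\begin{equation}\label{eq:munu}
\mu=\tfrac12\partial_tJ,\qquad \nu=\tfrac12\Lie_{J\partial_t}J .
\end{equation}

Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and put $\chi_\tau(y)=\chi(e^{-2\tau}y)$. Recall that $f-e^{2t}/4$ is bounded. Since $e^2/4<2$ and $3<e^4/4$, for large $\tau$ we have $\chi_\tau(f)=1$ on $[\tau,\tau+1]\times\Sigma$, while $\chi_\tau'(f)$ is supported in $[\tau+1,\tau+2]\times\Sigma$ and bounded by $Ce^{-2\tau}$. On both sets the volume form of $g$ is comparable to $e^{2n\tau}$ times that of $\bar g$. So \eqref{eq:gain} follows from the first inequality in \eqref{eq:twosided}.
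\end{proof}

We keep the cut-off functions $\chi_\tau$ from this proof. If a continuous function $u$ converges uniformly to $u_0\in C^0(\Sigma)$ as $t\to\infty$, rescaling shows that
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}e^{(2-2n)\tau}\int_M|\chi_\tau'(f)|\,u=c\int_\Sigma u_0,\qquad c=\int_0^\infty|\chi'(r^2/4)|\,r^{2n-1}dr>0.
\end{equation}

\begin{prop}\label{prop:limit}
There is a dilation-invariant almost K\"ahler structure $(J_0,g_0,\omega_0)$ on the cone such that $J-J_0=O(e^{-\alpha t})$ for every $\alpha<1$.
\end{prop}

\begin{proof}
Since $\nu$ is bounded, \eqref{eq:gain} and Lemma~\ref{lem:interp} give $\partial_tJ=O(e^{-\alpha t})$ for every $\alpha<1$. Integration in $t$ yields a limit $J_0$, independent of $t$, with the stated rate. It is an almost complex structure, orthogonal for $g_0$ by \eqref{eq:cyl}. Its fundamental form $\omega_0$ is the smooth limit of the translates of $e^{-2\tau}\omega$, and so it is closed.
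\end{proof}

An almost K\"ahler cone is the same as a contact metric structure on $\Sigma$, with Reeb field $\xi=J_0\partial_t$. One calls $\Sigma$ \emph{K-contact} if $\xi$ is a Killing field. As $\xi$ is Hamiltonian for $\omega_0$, this is equivalent to the vanishing of
\[
\nu_0=\tfrac12\Lie_\xi J_0=\lim_{t\to\infty}\nu .
\]
By \eqref{eq:munu}, for any $\alpha>0$ we have
\begin{equation}\label{eq:transport}
\mu=O(e^{-\alpha t})\quad\Longrightarrow\quad J-J_0=O(e^{-\alpha t})\quad\Longrightarrow\quad\nu-\nu_0=O(e^{-\alpha t}).
\end{equation}
We also record the equation satisfied by $\psi=\omega-\omega_0$. Let $\delta_0$ be the codifferential of $g_0$. The forms $\omega$ and $\omega_0$ are harmonic for $g$ and $g_0$ respectively, and $\omega=O(e^{2t})$. Hence \eqref{eq:cyl} implies
\begin{equation}\label{eq:psi}
d\psi=0,\qquad e^{2t}\delta_0\psi=O(1).
\end{equation}

\subsection{Holomorphicity of the Soliton Field}

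\begin{thm}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $r|J-J_0|\to0$ at infinity.
\item[(ii)] The link $\Sigma$ is K-contact.
\item[(iii)] $\Lie_VJ=\Lie_{JV}J=0$ on all of $M$.
\item[(iv)] The Ricci tensor of $g$ is $J$-invariant.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (iii) and (iv) are equivalent by Corollary~\ref{cor:main}. If (iii) holds then $J=J_0$ on the end, which gives (i).

Assume (i). Then $|e^{-2t}\psi|_{\bar g}=o(e^{-t})$. By interior estimates for the elliptic system \eqref{eq:psi}, the first derivatives of $e^{-2t}\psi$ are $o(e^{-t})$ as well. Together with \eqref{eq:cyl} this shows $|\mu|=o(r^{-1})$. Since $n\geq2$, the right hand side of \eqref{eq:twosided} for $\chi_\tau$ is then $o(e^{(2n-2)\tau})$. By \eqref{eq:limit} we get $\int_\Sigma|\nu_0|^2=0$, which is (ii).

Assume (ii), and suppose that $\mu=O(e^{-\alpha t})$ for some $\alpha>0$. By \eqref{eq:transport} we have $\nu=O(e^{-\alpha t})$. Then \eqref{eq:gain} gives $\|\mu\|_\tau\leq Ce^{-(\alpha+1)\tau}$, and Lemma~\ref{lem:interp} gives $\mu=O(e^{-(\alpha+1/2)t})$. Proposition~\ref{prop:limit} starts this induction at $\alpha=\frac12$. It follows that $\mu$ and $\nu$ are $O(e^{-\alpha t})$ for every $\alpha$. Taking $\alpha=n$ in \eqref{eq:twosided} we find
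\[
\int_M\chi_\tau(f)|\mu|^2\leq Ce^{(2n-2)\tau}e^{-2n\tau}\longrightarrow0 .
\]
So $\mu$ vanishes on $M$, and so does $\nu$ by Corollary~\ref{cor:main}.
\end{proof}

\subsection{Criteria in Terms of the Metric}
We give two conditions on the Riemannian cone under which Theorem~\ref{thm:equiv} applies to every compatible $J$.

\begin{prop}\label{prop:ricci}
If $\Ric(g_0)\geq0$, then the conditions of Theorem~\textup{\ref{thm:equiv}} hold.
\end{prop}

\begin{proof}
The Ricci tensor $\Ric_0$ of a cone vanishes in the radial direction. By \eqref{eq:aVV}, the function $4g(aV,V)$ therefore tends to $-\frac12\Ric_0(\xi,\xi)$. Also $|a|$ and $|B|$ tend to zero with $|\mu|$. Applying \eqref{eq:limit} to the second equality in \eqref{eq:integral} gives
\[
\int_\Sigma|\nu_0|^2=-\int_\Sigma\Ric_0(\xi,\xi)\leq0.\qedhere
\]
\end{proof}

The last identity is the integrated form of Blair's formula for the Ricci curvature of a contact metric in the Reeb direction \cite[Chapter~7]{Blair}.

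\begin{prop}\label{prop:spectral}
If $2n-3$ is not an eigenvalue of the Hodge Laplacian on co-closed $1$-forms of $(\Sigma,g_\Sigma)$, then the conditions of Theorem~\textup{\ref{thm:equiv}} hold.
\end{prop}

\begin{proof}
Write $\psi=dt\wedge\sigma+\zeta$ with $t$-dependent forms $\sigma,\zeta$ on $\Sigma$. In this proof $d$, $\delta$ and the $L^2$-norm $\|\cdot\|$ refer to $\Sigma$, and a prime denotes $\partial_t$. The system \eqref{eq:psi} gives
\[
\zeta'=d\sigma,\qquad\delta\sigma=O(1),\qquad\sigma'+(2n-4)\sigma-\delta\zeta=O(1).
\]
Differentiating the last equation we get
\begin{equation}\label{eq:ODE}
\sigma''+(2n-4)\sigma'-\delta d\sigma=O(1).
\end{equation}
Decompose $\sigma=\sigma_0+\sigma_-+\sigma_+$, where $\sigma_0$ is exact and $\sigma_\pm$ are the co-closed parts with eigenvalues above and below $2n-3$. Then $\|\sigma_0\|\leq C\|\delta\sigma\|$ is bounded.

On the eigenspace for $\lambda\geq0$, the characteristic exponents of \eqref{eq:ODE} are the roots of $k(k+2n-4)=\lambda$. For $\lambda<2n-3$ both are less than $1$. As $\sigma_-$ lies in a fixed finite-dimensional space, variation of constants gives $\|\sigma_-\|\leq Ce^{(1-2\varepsilon)t}$ for some $0<\varepsilon<\frac12$.

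Let $\lambda$ now be the least eigenvalue above $2n-3$ and let $k>1$ be its positive root. Where the function $u=\|\sigma_+\|$ is positive, \eqref{eq:ODE} implies
\[
u''+(2n-4)u'\geq\lambda u-C .
\]
Proposition~\ref{prop:limit} gives $\psi=O(e^{(2-\alpha)t})$ for all $\alpha<1$, so $u=o(e^{kt})$. For $\eta>0$ the function $u-\eta e^{kt}$ thus satisfies the same differential inequality and tends to $-\infty$. At a positive interior maximum on $[t_0,\infty)$ its value is at most $C/\lambda$. Letting $\eta\to0$ shows $u\leq\max(u(t_0),C/\lambda)$.

Altogether $\|\sigma\|\leq Ce^{(1-2\varepsilon)t}$. Lemma~\ref{lem:interp}, applied to $e^{-2t}\sigma$, gives $\sigma=O(e^{(1-\varepsilon)t})$, and integrating $\zeta'=d\sigma$ gives the same for $\zeta$. Hence $J-J_0=O(e^{-(1+\varepsilon)t})$, which implies (i).
\end{proof}

\section{Reduction to the Minimum Set}\label{sec:reduction}

The soliton equation is not needed in this section. Let $f$ be a non-constant proper function, bounded below, on the almost K\"ahler manifold $M$. Assume that both $V=\grad f$ and $W=JV$ preserve $J$.

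Then $W$ is a Killing field, and at a critical point of $f$ we have $DW=JH=HJ$. The components of the zero set of a Killing field are totally geodesic submanifolds with tangent spaces $\ker DW$ \cite{Kobayashi}. As in Frankel \cite{Frankel}, it follows that $f$ is a Morse--Bott function whose critical manifolds are compact and $J$-invariant. Let $Z$ be the union of those of index zero, that is, the set of local minima of $f$. Its components are almost K\"ahler manifolds of dimension at most $2n-2$.

\begin{lem}\label{lem:jet}
Suppose that $N$ vanishes to finite order $k\geq0$ at $z\in Z$. Then the Nijenhuis tensor of $J|_Z$ has a non-zero $k$-jet at $z$.
\end{lem}

\begin{proof}
Choose a unitary basis $e_1,\dots,e_n$ of $T^{1,0}_zM$ with $He_i=\lambda_ie_i$. Then $\lambda_i\geq0$, with equality exactly for the directions tangent to $Z$. Let $x^1,\dots,x^n$ be the corresponding complex-valued normal coordinates, and let $P$ be the leading term of the Taylor series of $N$. Being anti-linear in both arguments, $P$ is determined by the coefficients in
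\[
P(x)(\bar e_j,\bar e_l)=\sum_i\sum_{|p|+|q|=k}P^{pq}_{ijl}\,x^p\bar x^q\,e_i .
\]

The fields $V$ and $W$ vanish at $z$ and preserve $N$. So $P$ is invariant under their linearizations $H$ and $JH$. For a non-zero coefficient $P^{pq}_{ijl}$ this means
\[
\lambda\cdot p+\lambda\cdot q+\lambda_j+\lambda_l-\lambda_i=0,\qquad
\lambda\cdot p-\lambda\cdot q-\lambda_j-\lambda_l-\lambda_i=0 .
\]
Since all eigenvalues are non-negative, we conclude
\begin{equation}\label{eq:weights}
\lambda_j=\lambda_l=\lambda\cdot q=0,\qquad\lambda\cdot p=\lambda_i .
\end{equation}
The leading term of \eqref{eq:cyclicN} is
\[
P^{pq}_{ijl}+P^{pq}_{jli}+P^{pq}_{lij}=0 .
\]
If $\lambda_i>0$, the last two summands vanish by \eqref{eq:weights}, and then so does the first. A non-zero coefficient therefore also has $\lambda_i=\lambda\cdot p=0$, and so it involves only directions tangent to $Z$. In normal coordinates $Z$ is a linear subspace, and $N$ restricts to the Nijenhuis tensor of $J|_Z$. This proves the claim.
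\end{proof}

\begin{thm}\label{thm:reduction}
$J$ is integrable if and only if $J|_Z$ is integrable.
\end{thm}

\begin{proof}
Only one direction needs proof. If $J|_Z$ is integrable, then by Lemma~\ref{lem:jet} the tensor $N$ vanishes to infinite order at every point of $Z$.

Let $\varphi_\tau$, $\tau\geq0$, be the flow of $-V$. Every trajectory stays in a compact sublevel set and converges exponentially to a critical manifold. The points attracted to a critical manifold of positive index form a submanifold of positive codimension. Hence the points $x$ attracted to $Z$ are dense. For such a point there are $b,c>0$ with
\[
\operatorname{dist}(\varphi_\tau x,Z)\leq Ce^{-c\tau},\qquad\|(d_x\varphi_\tau)^{\pm1}\|\leq e^{b\tau}.
\]
As $N$ is invariant under $\varphi_\tau$, we get for every $k$
\[
|N_x|\leq Ce^{3b\tau}|N_{\varphi_\tau x}|\leq C_ke^{(3b-kc)\tau}.
\]
Choose $k>3b/c$ and let $\tau\to\infty$. Thus $N$ vanishes on a dense set.
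\end{proof}

\section{Integrability Theorems}\label{sec:theorems}

We now return to Problem~\ref{problem}.

\begin{thm}\label{thm:main}
Let $(M^{2n},g,f)$ be an asymptotically conical expander with link $\Sigma$, and let $J$ be a compatible almost K\"ahler structure with limit $J_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $|J-J_0|=o(r^{-1})$.
\item[(b)] The asymptotic cone has non-negative Ricci curvature.
\item[(c)] $2n-3$ is not an eigenvalue of the Hodge Laplacian on co-closed $1$-forms of $\Sigma$.
\end{enumerate}
Then the Ricci tensor is $J$-invariant, $J\grad f$ is a Killing field, and the local minima of $f$ form a compact almost K\"ahler submanifold $Z$. The structure $(J,g)$ is K\"ahler if and only if its restriction to $Z$ is.

In particular, $(J,g)$ is K\"ahler if $2n=4$, or if $[\omega]^2=0$ in $H^4(M;\R)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:equiv} and Propositions~\ref{prop:ricci} and~\ref{prop:spectral}, the Ricci tensor is $J$-invariant and both $V$ and $W$ preserve $J$. So \S\ref{sec:reduction} applies, and $Z$ is compact because $V$ has no zeros on the end. If $2n=4$, the components of $Z$ have dimension at most two. The same holds if $[\omega]^2=0$, since they are closed symplectic submanifolds. In these cases $J|_Z$ is integrable, and we conclude by Theorem~\ref{thm:reduction}.
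\end{proof}

\begin{cor}\label{cor:nonneg}
On an asymptotically conical expander of non-negative Ricci curvature, every compatible almost K\"ahler structure is K\"ahler.
\end{cor}

\begin{proof}
Condition (b) holds. By \eqref{eq:soliton} the potential is strictly convex, so $Z$ is a point.
\end{proof}

\begin{thm}\label{thm:cone}
An almost K\"ahler structure $J$ on an asymptotically conical expander is integrable if and only if its limit $J_0$ is integrable.
\end{thm}

\begin{proof}
Integrability passes to the limit. Conversely, if $J_0$ is integrable then $2\nu_0=J_0\Lie_{\partial_t}J_0=0$. By Theorem~\ref{thm:equiv}, the fields $V$ and $W$ preserve $J$, and $J=J_0$ on the end. Hence $N$ vanishes at every point whose forward trajectory under $V$ reaches the end. All other points are attracted to critical manifolds of the Morse--Bott function $f$. They form a null set, provided $f$ has no local maximum.

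To check this, recall that \eqref{eq:Bianchi} implies $\Delta s+V(s)=-s-2|\Ric|^2$. Since $s\to0$ at infinity and $|\Ric|^2\geq s^2/2n$, the minimum principle gives $s\geq-n$, that is $\Delta f\geq0$. At a local maximum of $f$ we would then have $H=0$. The Killing field $W$ would vanish there together with $DW$, and hence identically. This is absurd.
\end{proof}

\begin{rem}
The resulting K\"ahler solitons have been classified by Conlon--Deruelle--Sun \cite{CDS}. For shrinkers, Kotschwar \cite{Kotschwar} showed by backward uniqueness that a K\"ahler structure on the asymptotic cone propagates to the soliton. An expander flows out of its cone rather than into it, so that argument does not apply to Theorem~\ref{thm:cone}.
\end{rem}

\begin{rem}\label{rem:calabi}
Removing the condition on $Z$ from Theorem~\ref{thm:main} would prove the Goldberg conjecture for rational symplectic classes. To see this we use the Calabi ansatz, as in the K\"ahler expanders of Feldman--Ilmanen--Knopf \cite{FIK}.

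Let $(Z^{2d},g_Z,\omega_Z)$ be closed almost K\"ahler with $\Ric=-bg_Z$, $b>0$, scaled so that there is a circle bundle with connection form $\theta$ and $d\theta=\omega_Z$. For $x>x_0=2+2b$ put
\[
g=x\,g_Z+\frac{dx^2}{\phi}+\phi\,\theta^2,\qquad\omega=d(x\theta),\qquad
\phi(x)=x^{-d}e^{-x}\int_{x_0}^x(y-2b)\,y^de^y\,dy .
\]
Then $\phi>0$, $\phi(x_0)=0$ and $\phi'(x_0)=2$, so this almost K\"ahler structure extends over the zero section of the associated line bundle. By the submersion formulas \cite[Chapter~9]{Besse}, the Ricci tensor of $g$ depends on the base only through $g_Z$, its Ricci tensor, $\delta\omega_Z=0$, and the square $-\mathrm{id}$ of the endomorphism $\omega_Z$. Equation \eqref{eq:soliton} for $f=x$ and $\kappa=\frac12$ therefore follows, exactly as in the K\"ahler case, from
\[
\phi'+\Big(1+\frac dx\Big)\phi=x-2b ,
\]
which $\phi$ satisfies. At infinity $\phi-x$ has an asymptotic expansion in non-positive powers of $x$, so the expander is asymptotically conical. The field $V=\phi\,\partial_x$ preserves $J$, so (a) holds. The minimum set is $Z$ with its given almost complex structure.
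\end{rem}

\end{document}
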